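\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PhiIE}{\Phi_{\mathrm{IE}}}

\title{Elementary Foundations for the Indirect Cost of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bloedel and Zhong (2025) characterize the information costs that arise when experiments are produced sequentially at least expected cost. This paper gives short, self-contained proofs of that characterization (their Theorems 1--4) under the original hypotheses. There are three simplifications: (i) regular indirect costs are shown to be uniformly posterior separable by adding two inequalities, with no mollification, functional equation, or second derivative; (ii) the global upper bound on the indirect cost comes from repeating one weak signal and inverting a stochastic matrix; and (iii) the local lower bound comes from Huber's loss function. The first argument also works without assuming that the cost's divergence is continuous.
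\end{abstract}

\section{Introduction}

A decision-maker (DM) who learns in stages need not pay the list price of an experiment. She can assemble it from cheaper experiments and discard what she does not need. Bloedel and Zhong (2025), henceforth BZ, call the list price the \emph{direct cost} $C$ and the least expected cost of assembly the \emph{indirect cost} $\Phi(C)$.

Their central finding is a two-sided foundation for the \emph{uniformly posterior separable} (UPS) costs of rational inattention theory, which charge for the expected increase of a convex potential $H$ of beliefs. On the output side, the Regular indirect costs are exactly the UPS costs with a $\mathbf C^1$ potential (Theorem~\ref{t2}). On the input side, a locally quadratic direct cost generates a given UPS cost exactly when it has the right curvature and favors incremental learning (Theorem~\ref{t4}). Both statements use a fixed-point description of indirect costs (Theorem~\ref{t1}), and the second also uses two bounds on $\Phi$ (Theorem~\ref{t3}).

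I prove all four theorems, numbered as in BZ, without assuming any of their lemmas. Theorem~\ref{t1} already has a short proof, which I only compress. The simplifications concern the other three.

\paragraph{Regular Indirect Costs.} BZ prove Theorem~\ref{t2} by differentiating the cost's divergence in the prior. They solve a Cauchy equation for that derivative, recover second derivatives in the posterior from line integrals, and then mollify, because Regularity supplies no derivative in the prior (their Lemmas A.4, A.5, and C.1). I replace these three lemmas by one step. Subadditivity gives an approximate incentive constraint. Adding two instances of it shows that a certain function of one real variable has derivative zero, and the equality of its endpoint values is the UPS formula.

\paragraph{The Sequential Learning Map.} For the upper bound in Theorem~\ref{t3}, BZ analyze an absorbed random walk for two-point targets, induct on the size of the support, and then cover a general support by simplices. I produce every finite target at once from repetitions of a single weak signal, and reach general targets by rounding. For the lower bound, BZ construct a $\mathbf C^2$ convex function whose curvature concentrates at a point (their Lemmas A.7, C.2, and C.3). Huber's function does this job, and because it is exactly quadratic near its center, no Hessian has to be estimated. Theorem~\ref{t4} follows quickly from the two bounds.

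\paragraph{Roadmap.} Section~\ref{s2} states the model. Sections~\ref{s3} and~\ref{s4} state the results and explain the arguments. Section~\ref{s5} gives an extension. The Appendix contains the proofs.

\subsection{Related Literature}

The model and Theorems~\ref{t1}--\ref{t4} are due to BZ, whose proofs are the only ones I know at this generality. Earlier versions appear in Zhong (2020), under boundedness, continuity, and stronger smoothness assumptions, and in Bloedel and Zhong (2021). UPS costs come from Caplin, Dean, and Leahy (2022). Morris and Strack (2019) and H\'ebert and Woodford (2023) derive them from diffusion sampling. The mollification in BZ follows Banerjee, Guo, and Wang (2005).

I keep several of BZ's ideas. Steps 1 and 2 in the proof of Theorem~\ref{t2} are their Lemmas A.2 and A.3; the first is also in Zhong (2020), and the property it establishes is an axiom of Pomatto, Strack, and Tamuz (2023). Also theirs are the ideas of overshooting the target before discarding information and of bounding $\Phi(C)$ below by a UPS minorant of $C$, as well as the deduction of Theorem~\ref{t4} from Theorem~\ref{t3}.

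The tools I substitute are classical. Adding a pair of incentive constraints is the device behind revenue equivalence (Myerson, 1981). The loss function is from Huber (1964), and the estimate of its gradient is a variant of an inequality of Dunkl and Williams (1964). Repeated weak signals dominate a noisy target in the sense of Blackwell (1953). Mu, Pomatto, Strack, and Tamuz (2021) and Li and Liu (2026) prove much sharper comparisons of this kind, but I need only a qualitative one, which I prove directly.

\section{Model}\label{s2}

\subsection{Primitives}

The state space $\Theta$ is finite, with $|\Theta|\ge2$. Beliefs lie in the simplex $\Delta(\Theta)$, which has relative interior $\Delta^\circ(\Theta)$ and tangent space $\T:=\{y:\mathbf 1^\top y=0\}$. Open sets, Euclidean balls $B_\delta(p)$, and derivatives are all taken within the simplex. Sets of beliefs denoted $W$ are nonempty, the empty case being trivial throughout.

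A \emph{random posterior} is an element $\pi$ of $\R:=\Delta(\Delta(\Theta))$. Its mean $p_\pi$ is the prior, and $\Var(\pi):=\E_\pi\|q-p_\pi\|^2$. The point masses are called \emph{trivial} and form the set $\R^\varnothing$. Let $\Delta(W):=\{\pi:\supp\pi\subseteq W\}$; note that supports are compact. Write $\pi\le_{\rm mps}\pi'$ if there are $X\sim\pi$ and $X'\sim\pi'$ with $\E[X'\mid X]=X$.

A \emph{cost function} is any $C:\R\to[0,\infty]$ that vanishes on $\R^\varnothing$. It is finite on $\dom C$, and $\preceq$ denotes the pointwise order.

\subsection{Sequential Learning and Indirect Cost}

A \emph{two-step strategy} is a distribution $\Pi$ of second-round random posteriors $\pi_2$ whose support has only finitely many nontrivial elements $\nu_j$. These have masses $a_j>0$. The first-round random posterior $\pi_1$ is the law of $p_{\pi_2}$, and the terminal one is
\begin{equation}\label{terminal}
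\E_\Pi[\pi_2]=\pi_1+\sum_j a_j\big(\nu_j-\delta_{p_{\nu_j}}\big).
\end{equation}
The strategy costs $C[\Pi]:=C(\pi_1)+\sum_j a_jC(\nu_j)$.

\begin{definition}
Let $\Psi(C)(\pi):=\inf\{C[\Pi]:\E_\Pi[\pi_2]\ge_{\rm mps}\pi\}$. The \emph{indirect cost} generated by $C$ is $\Phi(C):=\lim_n\Psi^n(C)$. A cost $C$ is \emph{sequential learning-proof} (SLP) if $\Psi(C)=C$.
\end{definition}

The strategy $\Pi=\delta_\pi$ shows that $\Psi(C)\preceq C$. Hence the limit is decreasing and $\Phi(C)\preceq C$. Both maps preserve $\preceq$.

\section{The Indirect Cost of Information}\label{s3}

\subsection{Characterizing Sequential Learning-Proofness}

Call $C$ \emph{Monotone} if $\pi\le_{\rm mps}\pi'$ implies $C(\pi)\le C(\pi')$. Call it \emph{Subadditive} if $C(\E_\Pi[\pi_2])\le C[\Pi]$ for every two-step strategy $\Pi$.

\begin{thm}\label{t1}
For every cost function $C$,
\[
C\text{ is an indirect cost}\iff C\text{ is SLP}\iff C\text{ is Monotone and Subadditive}.
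\]
\end{thm}
\begin{proof}See Appendix~\ref{a1}.\end{proof}

\subsection{Characterizing Uniform Posterior Separability}

For a convex set $W$ and a convex $H:W\to\mathbb R$, the \emph{UPS cost} $C^H$ is
\[
C^H(\pi):=\E_\pi[H(q)]-H(p_\pi)\qquad\text{for }\pi\in\Delta(W).
\]
It equals $0$ on $\R^\varnothing$ and $+\infty$ at all remaining $\pi$. Every lower bound on $\Phi$ in this paper comes from the following observation.

\begin{lem}\label{minorant}
If $H$ is convex and continuous on a convex set $W$, then $C^H$ is SLP. Consequently, $C\succeq C^H$ implies $\Phi(C)\succeq C^H$.
\end{lem}
\begin{proof}See Appendix~\ref{a1}.\end{proof}

A \emph{divergence} is a map $D:\Delta(\Theta)^2\to[0,\infty]$ with $D(p\mid p)=0$ for all $p$. The \emph{dilution} $\alpha\cdot\pi:=\alpha\pi+(1-\alpha)\delta_{p_\pi}$ runs $\pi$ with probability $\alpha$ and otherwise reveals nothing.

\begin{definition}
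A cost $C$ is \emph{Regular} if some divergence $D$ satisfies
\[
\lim_{\alpha\to0}\frac{C(\alpha\cdot\pi)}{\alpha}=\E_\pi[D(q\mid p_\pi)]\qquad\text{for all }\pi\in\dom C,
\]
and $D$ and its gradient $\nabla_1D$ in the first argument exist and are jointly continuous on the relative interior of $\dom D$.
\end{definition}

\begin{thm}\label{t2}
Let $W\subseteq\Delta^\circ(\Theta)$ be open and convex, and let $\dom C=\Delta(W)\cup\R^\varnothing$. Then
\[
C\text{ is SLP and Regular}\iff C=C^H\text{ for some convex }H\in\mathbf C^1(W).
\]
\end{thm}
\begin{proof}See Appendix~\ref{a2}.\end{proof}

To see the idea, view $\E_\pi[D(q\mid p)]$ as the bill for $\pi$ when the DM reports the prior $p$. Subadditivity says that the bill at a false prior exceeds the true bill by at most $D(p_\pi\mid p)$, and Regularity makes this negligible to first order. As in revenue equivalence, such constraints determine how the bill changes with the report. They force it to change at the same rate for $\pi$ and for $\delta_{p_\pi}$. The difference between these two bills is therefore independent of the report, which is the UPS property.

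\section{The Sequential Learning Map}\label{s4}

\subsection{Pricing Incremental Evidence}

\begin{definition}
Let $k(p)$, for $p\in W$, be symmetric matrices with $k(p)p=0$. Then $k$ is
\begin{enumerate}
\item[(i)] an \emph{upper kernel} of $C$ on $W$ if for all $p\in W$ and $\epsilon>0$ there is a ball $B=B_\delta(p)$ with
\[
C(\pi)\le\int_B(q-p_\pi)^\top\big(\tfrac12k(p)+\epsilon I\big)(q-p_\pi)\,d\pi(q)\quad\text{whenever }\pi\in\Delta(B);
\]
\item[(ii)] a \emph{lower kernel} of $C$ on $W$ if for all $p\in W$ and $\epsilon>0$ there is a ball $B=B_\delta(p)$ with
\[
C(\pi)\ge\int_B(q-p_\pi)^\top\big(\tfrac12k(p)-\epsilon I\big)(q-p_\pi)\,d\pi(q)\quad\text{whenever }p_\pi\in B.
\]
\end{enumerate}
If $k$ is both, $C$ is \emph{Locally Quadratic} on $W$ with \emph{kernel} $k_C:=k$.
\end{definition}

Hessians are normalized in the same way, so that $\Hess H(p)\,p=0$. A symmetric matrix that annihilates $p$ is determined by its quadratic form on $\T$.

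\subsection{Bounding the Indirect Cost}

Call $C$ \emph{Strongly Positive} if $C\succeq m\Var$ for some $m>0$.

\begin{thm}\label{t3}
Let $C$ be a cost function and $W\subseteq\Delta(\Theta)$.
\begin{enumerate}
\item[(i)] If $W\subseteq\Delta^\circ(\Theta)$ is open and convex, $H\in\mathbf C^2(W)$, and $\Hess H$ is an upper kernel of $C$ on $W$, then $\Phi(C)\le C^H$ on $\Delta(W)$.
\item[(ii)] If $C$ is Strongly Positive and $k$ is a lower kernel of $C$ on $W$, with each $k(p)$ positive definite on $\T$, then $k$ is a lower kernel of $\Phi(C)$ on $W$.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix~\ref{a3}.\end{proof}

For (i), treat the atoms of a slightly enlarged target as hidden labels. Weak signals about the label move beliefs in small steps and eventually identify it almost perfectly. The enlargement leaves room to correct the remaining error exactly. For (ii), Huber's function is quadratic near a chosen belief and nearly flat elsewhere. Up to a factor close to one, its UPS cost lies below $C$, and so below $\Phi(C)$.

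\subsection{Determining the Indirect Cost}

Let $\Delta_C$ be the set of priors of the nontrivial elements of $\dom C$. For an open cover $\mathbb O$ of $\Delta_C$, let $C|_{\mathbb O}$ equal $C$ on $\R^\varnothing\cup\bigcup_{O\in\mathbb O}\Delta(O)$ and $+\infty$ elsewhere.

\begin{definition}
The \emph{incremental learning map} is $\PhiIE(C):=\sup_{\mathbb O}\Phi(C|_{\mathbb O})$, the supremum being over all open covers of $\Delta_C$. A cost $C$ \emph{favors learning via incremental evidence} (FLIEs) if $C\succeq\PhiIE(C)$.
\end{definition}

\begin{thm}\label{t4}
Let $W\subseteq\Delta^\circ(\Theta)$ be open and convex, and let $H\in\mathbf C^2(W)$ be strongly convex. Let $C$ be Locally Quadratic on $W$, with $\dom C\subseteq\Delta(W)\cup\R^\varnothing$. Then
\[
C\text{ FLIEs and }k_C=\Hess H\iff\Phi(C)=C^H.
\]
\end{thm}
\begin{proof}See Appendix~\ref{a4}.\end{proof}

\section{Extension and Discussion}\label{s5}

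\paragraph{Beyond Regularity.} The proof of Theorem~\ref{t2} shows that what matters is the absence of a kink at the prior. Neither continuity nor differentiability has to be assumed away from the diagonal.

\begin{prop}\label{kink}
Let $W\subseteq\Delta^\circ(\Theta)$ be open and convex. Let $C$ be Subadditive with $\dom C=\Delta(W)\cup\R^\varnothing$, and let $C(\pi)=\E_\pi[D(q\mid p_\pi)]$ on $\Delta(W)$ for a divergence $D$. If $D(q\mid p)=o(\|q-p\|)$ uniformly for $p,q$ in each compact subset of $W$, then $C$ is UPS.
\end{prop}
\begin{proof}See Appendix~\ref{a5}.\end{proof}

Some such condition is necessary: the total variation cost in BZ's Example 2 is SLP, has a kinked divergence, and is not UPS.

\paragraph{Scope.} BZ apply their characterization to prior invariance and constant marginal cost in their Theorems 5 and 6. I do not reprove those applications.

\appendix
\section{Appendix}

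\subsection{Proofs of Theorem~\ref{t1} and Lemma~\ref{minorant}}\label{a1}

\begin{proof}[Proof of Theorem~\ref{t1}]
Since $\Psi(C)\preceq C$, SLP means that $C(\pi)\le C[\Pi]$ whenever $\pi\le_{\rm mps}\E_\Pi[\pi_2]$. Taking $\Pi=\delta_{\pi'}$ gives Monotonicity, and taking $\pi=\E_\Pi[\pi_2]$ gives Subadditivity. Conversely, chaining these two properties gives the inequality.

An SLP cost is its own indirect cost. Conversely, for any $C$, the cost of a fixed strategy is a finite positive combination of cost values, so $\Phi(C)[\Pi]=\inf_n\Psi^n(C)[\Pi]$. Exchanging the infima over $\Pi$ and $n$ gives $\Psi(\Phi(C))=\inf_n\Psi^{n+1}(C)=\Phi(C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{minorant}]
If $\pi\le_{\rm mps}\pi'$, then $\supp\pi$ lies in the convex hull of $\supp\pi'$. Monotonicity now follows from Jensen's inequality.

For Subadditivity, let $C^H[\Pi]<\infty$. If there is no $\nu_j$, then $\E_\Pi[\pi_2]=\pi_1$ and we are done. Otherwise each $\nu_j$ is in $\Delta(W)$, so $\pi_1$ has an atom in $W$. As $\pi_1\in\dom C^H$, this forces $\pi_1\in\Delta(W)$. By \eqref{terminal}, $\E_\Pi[\pi_2]\in\Delta(W)$, and integrating $H$ against \eqref{terminal} gives $C^H(\E_\Pi[\pi_2])=C^H[\Pi]$.

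Thus $C^H$ is SLP, and $C\succeq C^H$ implies $\Phi(C)\succeq\Phi(C^H)=C^H$.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}\label{a2}

\begin{proof}
\textbf{($\Leftarrow$ direction)} The cost $C^H$ is SLP by Lemma~\ref{minorant}, and $C^H(\alpha\cdot\pi)=\alpha C^H(\pi)$. It is Regular with $D(q\mid p):=H(q)-H(p)-\nabla H(p)\cdot(q-p)$ on $W\times W$, extended by $0$ on the diagonal and by $+\infty$ elsewhere.

\medskip\noindent\textbf{($\Rightarrow$ direction)} By Theorem~\ref{t1}, $C$ is Subadditive. Let $D$ be the divergence given by Regularity.

\medskip\noindent\textbf{Step 1: $C$ is the expectation of $D$.} Let $\pi\in\Delta(W)$ and $\alpha\in(0,1)$. Tossing a coin to decide whether to run $\pi$ gives $C(\alpha\cdot\pi)\le\alpha C(\pi)$. Running $\alpha\cdot\pi$, and then running $\pi$ in the event of probability $1-\alpha$ that it was not run, gives $C(\pi)\le C(\alpha\cdot\pi)+(1-\alpha)C(\pi)$. Since $C(\pi)<\infty$, we get $C(\alpha\cdot\pi)=\alpha C(\pi)$. Hence
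\begin{equation}\label{ps}
C(\pi)=\E_\pi[D(q\mid p_\pi)]\qquad\text{for all }\pi\in\Delta(W).
\end{equation}
For any $p,q\in W$, some $\pi\in\Delta(W)$ has mean $p$ and an atom at $q$. So $D$ is finite on the open set $W\times W$, and by Regularity $D$ and $\nabla_1D$ are continuous there.

\medskip\noindent\textbf{Step 2: An approximate incentive constraint.} Let $\mu\in\Delta(W)$ and $p\in W$. Write $p=\alpha p_\mu+(1-\alpha)z$ with $z\in W$ and $\alpha\in(0,1)$. Consider the strategy that splits $p$ into $p_\mu$ and $z$, and then runs $\mu$ at $p_\mu$. Apply Subadditivity and \eqref{ps}, cancel $(1-\alpha)D(z\mid p)$, and divide by $\alpha$. The result is
\begin{equation}\label{ic}
\E_\mu[D(q\mid p)]\le D(p_\mu\mid p)+\E_\mu[D(q\mid p_\mu)].
\end{equation}

\noindent\textbf{Step 3: Adding two constraints.} Fix $p^*\in W$ and set $H:=D(\cdot\mid p^*)\in\mathbf C^1(W)$. Let $\pi\in\Delta(W)$ have mean $m$. Since $W$ is open, there are $r\in W$ and $\tau>0$ such that the path
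\[
p_t:=\frac{m+tr}{1+t},\qquad 0\le t\le\tau,
\]
runs from $p_0=m$ to $p_\tau=p^*$. For $\nu\in\{\pi,\delta_m\}$, let $f_\nu(t):=\E_\nu[D(q\mid p_t)]$, and let $g(t):=D(r\mid p_t)$. The random posterior $\mu=(\nu+s\delta_r)/(1+s)$ has mean $p_s$. So \eqref{ic} with $p=p_t$ reads
\[
f_\nu(t)-f_\nu(s)\le s\,[g(s)-g(t)]+(1+s)D(p_s\mid p_t).
\]
Add this inequality for $\nu=\pi$ to the same inequality for $\nu=\delta_m$ with $s$ and $t$ interchanged. This bounds $J(t)-J(s)$, where $J:=f_\pi-f_{\delta_m}$, by an expression that is symmetric in $s$ and $t$. Therefore
\begin{equation}\label{key}
|J(t)-J(s)|\le(t-s)[g(t)-g(s)]+(1+s)D(p_s\mid p_t)+(1+t)D(p_t\mid p_s).
\end{equation}

Each term on the right is $o(|t-s|)$ as $t\to s$. For the first, this holds because $g$ is continuous. For the other two, note that $D(\cdot\mid p)$ attains its minimum $0$ at $p$, so $\nabla_1D$ vanishes on the diagonal. Continuity of $\nabla_1D$ and the mean value theorem then give $D(q\mid p)=o(\|q-p\|)$ as $p,q\to p_s$, and $t\mapsto p_t$ is Lipschitz.

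Thus $J'\equiv0$ on $[0,\tau]$, and
\[
C(\pi)=J(0)=J(\tau)=\E_\pi[H(q)]-H(m).
\]
Finally, $H$ is convex because $C\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t3}}\label{a3}

I first record two consequences of the definition of kernels. Let $W\subseteq\Delta^\circ(\Theta)$ be open and convex, $H\in\mathbf C^2(W)$, and $p\in W$.

\begin{enumerate}
\item[(K1)] For $y\in\T$ and small $t$, let $\pi_t:=\frac12\delta_{p+ty}+\frac12\delta_{p-ty}$. If $k$ is an upper kernel of $C$, then $\limsup_{t\to0}C(\pi_t)/t^2\le\frac12y^\top k(p)y$. If $k$ is a lower kernel, the reverse inequality holds for the $\liminf$. In particular, if $\Hess H$ is an upper kernel on $W$, then $H$ is convex.
\item[(K2)] If $\Hess H$ is an upper kernel of $C$, then for every $\epsilon>0$ there is a ball $B\subseteq W$ around $p$ with $C\le C^H+\epsilon\Var$ on $\Delta(B)$. If it is a lower kernel, there is such a ball with $C\ge C^H-\epsilon\Var$ on $\Delta(B)$. Indeed, by Taylor's theorem, $C^H(\pi)$ is within $\frac\epsilon2\Var(\pi)$ of $\frac12\E_\pi[(q-p_\pi)^\top\Hess H(p)(q-p_\pi)]$ for all $\pi$ supported near $p$.
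\end{enumerate}

\subsubsection{Proof of Theorem~\ref{t3}(i) (Repeating a Weak Signal)}

\begin{proof}
Let $K:=\Phi(C)$, which is Monotone and Subadditive. Fix $\epsilon>0$ and let $G:=H+\epsilon\|\cdot\|^2$, so that $C^G=C^H+\epsilon\Var$. By (K1), $G$ is convex. By (K2), $W$ is covered by balls $B\subseteq W$ such that $K\le C^G$ on $\Delta(B)$. It suffices to show that $K(\pi)\le C^G(\pi)$ for all $\pi\in\Delta(W)$ and then let $\epsilon\to0$.

\medskip\noindent\textbf{Step 1: Finite support.} Let $\pi=\sum_{i=1}^n\alpha_i\delta_{q_i}$ have mean $p$, with all $\alpha_i>0$. For small $t>0$, the points $z_i:=p+(q_i-p)/(1-t)$ lie in $W$, and $\sum_i\alpha_iz_i=p$. Their convex hull $V\subseteq W$ is compact. By the Lebesgue number lemma, there is $\gamma>0$ such that $K\le C^G$ on $\Delta(B_{2\gamma}(x))$ for every $x\in V$.

Draw a hidden label $L\sim\alpha$. Given $L$, draw i.i.d.\ signals $s_1,s_2,\ldots\in\{1,\dots,n\}$ with
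\[
\Pr(s_N=j\mid L=i)=\frac{1+\gamma\mathbf 1\{i=j\}}{n+\gamma}.
\]
Let $X_N:=\E[z_L\mid s_1,\dots,s_N]$ and let $\mu_N$ be its law. This is a martingale in $V$ with $X_0=p$. If $\lambda$ is the current posterior about $L$, signal $j$ moves $X_N$ the fraction $\gamma\lambda_j/(1+\gamma\lambda_j)$ of the way to $z_j$. Each step therefore has length at most $\sqrt2\,\gamma<2\gamma$. There are finitely many histories at each date, so Subadditivity and the local bound give
\[
K(\mu_{N+1})\le K(\mu_N)+\E[G(X_{N+1})-G(X_N)].
\]
Summing and applying Jensen's inequality,
\begin{equation}\label{walk}
K(\mu_N)\le\sum_i\alpha_iG(z_i)-G(p)\qquad\text{for all }N.
\end{equation}

Next I show that $\pi\le_{\rm mps}\mu_N$ for large $N$. Let $\hat L$ be the most frequent of the first $N$ signals, with ties broken by a fixed rule. Define the stochastic matrices
\[
M_N(i,j):=\Pr(\hat L=j\mid L=i),\qquad A(i,j):=(1-t)\mathbf 1\{i=j\}+t\alpha_j.
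\]
By the law of large numbers, $M_N$ tends to the identity. Since $A$ has strictly positive entries, so does $M_N^{-1}A$ for large $N$, and its rows sum to one.

Garble $\hat L$ through $M_N^{-1}A$ to obtain $L'$. Then $\Pr(L'=j\mid L=i)=A(i,j)$. Hence $L'\sim\alpha$ and $\E[z_L\mid L'=j]=(1-t)z_j+tp=q_j$. Given the first $N$ signals, $L'$ is independent of $L$, so
\[
\E[X_N\mid L']=\E[z_L\mid L']=q_{L'}\sim\pi.
\]
Thus $\pi\le_{\rm mps}\mu_N$. By Monotonicity, \eqref{walk} also bounds $K(\pi)$. Letting $t\to0$ gives $K(\pi)\le C^G(\pi)$.

\medskip\noindent\textbf{Step 2: Arbitrary support.} Let $X\sim\pi\in\Delta(W)$. Round each of the first $|\Theta|-1$ coordinates of $X$ randomly to an adjacent multiple of $\eta>0$, preserving its conditional mean. Adjust the last coordinate so that the sum is one. The result $Y_\eta$ takes finitely many values, $\E[Y_\eta\mid X]=X$, and $\|Y_\eta-X\|\le|\Theta|\eta$. For small $\eta$, it stays in a fixed compact subset of $W$, on which $G$ is uniformly continuous. Monotonicity and Step 1 give $K(\pi)\le\E[G(Y_\eta)]-G(p_\pi)$, and the right side tends to $C^G(\pi)$ as $\eta\to0$.
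\end{proof}

\subsubsection{Proof of Theorem~\ref{t3}(ii) (Huber's Function)}

\begin{proof}
Fix $p_0\in W$. Take $\epsilon>0$ small enough that $\langle x,y\rangle:=x^\top(\frac12k(p_0)-\epsilon I)y$ is an inner product on $\T$, and write $|\cdot|$ for its norm. By hypothesis, there are a ball $B$ around $p_0$ and a constant $c$ such that, for all $\pi$,
\begin{equation}\label{hyp}
\mathbf 1\{p_\pi\in B\}\int_B|q-p_\pi|^2\,d\pi\le C(\pi)\qquad\text{and}\qquad\E_\pi|q-p_\pi|^2\le c\,C(\pi).
\end{equation}
Choose $\rho>0$ such that every belief $q\notin B$ has $|q-p_0|\ge\rho$.

\medskip\noindent\textbf{Step 1: Two estimates.} For $0<r<\rho$, define Huber's function on $\T$ by
\[
h(x):=\begin{cases}|x|^2&\text{if }|x|\le r,\\ 2r|x|-r^2&\text{otherwise.}\end{cases}
\]
It is convex, with gradient $2P$ relative to $\langle\cdot,\cdot\rangle$. Here $Px:=rx/\max\{r,|x|\}$ is the projection onto the ball of radius $r$. Let $b(x,y):=h(x)-h(y)-2\langle Py,x-y\rangle\ge0$. I claim that
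\begin{align}
b(x,y)&\le|x-y|^2&&\text{always, with equality if }|x|,|y|\le r,\label{near}\\
b(x,y)&\le(4r/\rho)\,|x-y|^2&&\text{if }\max\{|x|,|y|\}\ge\rho.\label{far}
\end{align}
Estimate \eqref{near} holds because $P$ is $1$-Lipschitz and $h$ is quadratic on the ball. For \eqref{far}, it suffices to bound the symmetric sum $b(x,y)+b(y,x)=2\langle Px-Py,x-y\rangle$. So assume $|x|\ge|y|$, and let $u:=\max\{r,|y|\}\le|x|$. Then
\[
Px-Py=\frac r{|x|}\Big[(x-y)-(|x|-u)\frac yu\Big].
\]
Each term in the bracket has norm at most $|x-y|$, and $|x|\ge\rho$. This proves \eqref{far}.

\medskip\noindent\textbf{Step 2: A UPS minorant.} Let $G(q):=h(q-p_0)$ on $\Delta(\Theta)$, so that $C^G(\pi)=\E_\pi[b(q-p_0,p_\pi-p_0)]$. Use \eqref{near} when $q$ and $p_\pi$ are both in $B$, and \eqref{far} otherwise. By \eqref{hyp},
\[
C^G\preceq(1+4cr/\rho)\,C.
\]
Put $\beta:=(1+4cr/\rho)^{-1}$. Lemma~\ref{minorant}, applied to $\beta G$, gives $\Phi(C)\succeq\beta C^G$.

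Fix $r$ small enough that $\beta|y|^2\ge|y|^2-\epsilon\|y\|^2$ for all $y\in\T$. Let $B'$ be a ball around $p_0$ on which $|q-p_0|\le r$. If $p_\pi\in B'$, then $b\ge0$ and the equality in \eqref{near} give
\[
\Phi(C)(\pi)\ge\beta\int_{B'}|q-p_\pi|^2\,d\pi\ge\int_{B'}(q-p_\pi)^\top\big(\tfrac12k(p_0)-2\epsilon I\big)(q-p_\pi)\,d\pi.
\]
As $\epsilon$ can be arbitrarily small, $k$ is a lower kernel of $\Phi(C)$ at $p_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t4}}\label{a4}

\begin{proof}
Strong convexity gives $C^H\succeq m\Var$ for some $m>0$. Since $C^H=+\infty$ outside $\Delta(W)\cup\R^\varnothing$, an upper bound by $C^H$ on $\Delta(W)$ holds everywhere.

\medskip\noindent\textbf{Step 1: If $k_C=\Hess H$, then $\PhiIE(C)=C^H$.} The upper kernel makes small experiments feasible at every prior in $W$, so the assumption on $\dom C$ gives $\Delta_C=W$. For any open cover $\mathbb O$ of $W$, the costs $C|_{\mathbb O}$ and $C$ agree on $\Delta(B)$ for a small ball $B$ around each point of $W$. Hence $\Hess H$ is an upper kernel of $C|_{\mathbb O}$, and $\Phi(C|_{\mathbb O})\preceq C^H$ by Theorem~\ref{t3}(i).

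Conversely, let $\epsilon\in(0,1)$. By (K2), $W$ has a cover $\mathbb O$ by balls $B$ such that
\[
C\ge C^H-\epsilon m\Var\ge(1-\epsilon)C^H\qquad\text{on }\Delta(B).
\]
Then $C|_{\mathbb O}\succeq(1-\epsilon)C^H$, so $\Phi(C|_{\mathbb O})\succeq(1-\epsilon)C^H$ by Lemma~\ref{minorant}. Let $\epsilon\to0$.

\medskip\noindent\textbf{Step 2: ($\Rightarrow$ direction)} FLIEs and Step 1 give $C\succeq C^H$, so $\Phi(C)\succeq C^H$ by Lemma~\ref{minorant}. Theorem~\ref{t3}(i) gives the reverse inequality.

\medskip\noindent\textbf{Step 3: ($\Leftarrow$ direction)} We have $C\succeq\Phi(C)=C^H$, so $C$ is Strongly Positive. The random posteriors in (K1) satisfy $C^H(\pi_t)/t^2\to\frac12y^\top\Hess H(p)y$. Hence $k_C\ge\Hess H$ as quadratic forms on $\T$, and $k_C$ is positive definite there. By Theorem~\ref{t3}(ii), $k_C$ is a lower kernel of $C^H$, and (K1) now gives $k_C\le\Hess H$. So $k_C=\Hess H$. By Step 1, $\PhiIE(C)=C^H\preceq C$, that is, $C$ FLIEs.
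\end{proof}

\subsection{Proof of Proposition~\ref{kink}}\label{a5}

\begin{proof}
Follow Appendix~\ref{a2}, where \eqref{ps} is now a hypothesis. The finiteness of $D$ on $W\times W$ and inequality \eqref{ic} used no smoothness. By \eqref{ic}, each $f_\nu(t)$ is finite, so \eqref{key} also holds. Sum \eqref{key} over consecutive points of the grid $t_i=i\tau/N$. The terms in $g$ telescope to $(\tau/N)[g(\tau)-g(0)]$, and the other $2N$ terms are uniformly $o(1/N)$. Letting $N\to\infty$ gives $J(0)=J(\tau)$. Thus $C=C^H$ with $H=D(\cdot\mid p^*)$, which is convex because $C\ge0$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Banerjee, A., X. Guo, and H. Wang (2005). ``On the Optimality of Conditional Expectation as a Bregman Predictor.'' \emph{IEEE Transactions on Information Theory} 51, 2664--2669.
\item Blackwell, D. (1953). ``Equivalent Comparisons of Experiments.'' \emph{Annals of Mathematical Statistics} 24, 265--272.
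\item Bloedel, A. W. and W. Zhong (2021). ``The Cost of Optimally Acquired Information.'' Working paper, version of June 2021.
\item Bloedel, A. W. and W. Zhong (2025). ``The Cost of Optimally Acquired Information.'' arXiv:2511.05466.
\item Caplin, A., M. Dean, and J. Leahy (2022). ``Rationally Inattentive Behavior: Characterizing and Generalizing Shannon Entropy.'' \emph{Journal of Political Economy} 130, 1676--1715.
\item Dunkl, C. F. and K. S. Williams (1964). ``A Simple Norm Inequality.'' \emph{American Mathematical Monthly} 71, 53--54.
\item H\'ebert, B. and M. Woodford (2023). ``Rational Inattention when Decisions Take Time.'' \emph{Journal of Economic Theory} 208.
\item Huber, P. J. (1964). ``Robust Estimation of a Location Parameter.'' \emph{Annals of Mathematical Statistics} 35, 73--101.
\item Li, Z. and T. Liu (2026). ``Ranking Experiments under Sequential Sampling.'' arXiv:2608.19897.
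\item Morris, S. and P. Strack (2019). ``The Wald Problem and the Relation of Sequential Sampling and Ex-Ante Information Costs.'' SSRN 2991567.
\item Mu, X., L. Pomatto, P. Strack, and O. Tamuz (2021). ``From Blackwell Dominance in Large Samples to R\'enyi Divergences and Back Again.'' \emph{Econometrica} 89, 475--506.
\item Myerson, R. B. (1981). ``Optimal Auction Design.'' \emph{Mathematics of Operations Research} 6, 58--73.
\item Pomatto, L., P. Strack, and O. Tamuz (2023). ``The Cost of Information: The Case of Constant Marginal Costs.'' \emph{American Economic Review} 113, 1360--1393.
\item Zhong, W. (2020). ``The Indirect Cost of Information.'' arXiv:1809.00697.
\end{list}

\end{document}
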